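\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{claim*}{Claim}

\newcommand\eps{\varepsilon}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\Prob{{\mathscr P}}
\newcommand\Proberg{\Prob_{\mathrm{erg}}}
\newcommand\En{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cU{\mathcal U}
\newcommand\cN{\mathcal N}
\newcommand\DD{\mathscr D}
\newcommand\cs{\mathsf s}
\newcommand\pr{\mathsf p}
\renewcommand\top{{\mathrm{top}}}
\newcommand\vol{{\mathrm{vol}}}
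\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\wass}{W}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Generic nonlinear variational principle]{The nonlinear variational principle for generic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buzzi, Kloeckner and Leplaideur proved a variational principle for the nonlinear pressure under a hypothesis called abundance of ergodic measures. We remove this hypothesis for $C^1$-generic diffeomorphisms in any dimension $d\ge2$. The principle holds for all energies, on the whole manifold in the volume-preserving case and on every isolated chain recurrence class in general. Abundance itself fails on an open set of volume-preserving diffeomorphisms.

The main tool is a version of Ma\~n\'e's ergodic closing lemma that retains entropy. It shows that every ergodic measure of a generic diffeomorphism, hyperbolic or not, is approximated by horseshoes with an arbitrarily small loss of entropy.
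\end{abstract}
\maketitle

\section{Introduction}

The nonlinear thermodynamical formalism brings the mean-field models of statistical mechanics into dynamics. It was initiated by Leplaideur and Watbled \cite{LW} and developed for arbitrary continuous maps by Buzzi, Kloeckner and Leplaideur \cite{BKL}. Its basic result, \cite[Theorem A]{BKL}, is a variational principle. Unlike the classical one, it comes with a hypothesis: the supremum of entropy plus energy must be approached by ergodic measures. Later versions, such as \cite{BH,TYL}, rest on hypotheses of the same kind. Kucherenko \cite{Ku} expressed the nonlinear pressure through localized entropy and introduced a variant of the hypothesis.

We show here that a typical transitive diffeomorphism needs no such assumption, and no assumption of hyperbolicity either.

Our main result is the variational principle for all energies over $C^1$-generic diffeomorphisms (Theorem \ref{thm-vp}). It cannot be obtained by checking the hypothesis of \cite{BKL}, since that hypothesis fails on an open set (Theorem \ref{thm-open}). For the proof, we close exponentially many orbit segments with a single perturbation (Theorem \ref{thm-closing}) and deduce that, generically, horseshoes carry all the entropy (Theorem \ref{thm-horseshoes}). A non-ergodic measure is then reproduced by orbits that visit several horseshoes, once each, in order of decreasing unstable dimension.

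\subsection{Nonlinear formalism}
Let $T$ be a continuous self-map of a compact metric space $X$. We write $\Prob$ for the space of Borel probability measures on $X$, with the weak star topology, metrized by the Wasserstein distance $\wass$ of exponent $1$. The invariant measures form $\Prob(T)$, the ergodic ones form $\Proberg(T)$, and $h(T,\mu)$ is the Kolmogorov--Sinai entropy. Empirical measures and dynamical balls are denoted by
$$
 \Delta^n_x=\frac1n\sum_{k=0}^{n-1}\delta_{T^kx},\qquad
 B(x,\eps,n)=\Big\{y:\max_{0\le k<n}d(T^kx,T^ky)<\eps\Big\}.
$$
A set is \emph{$(\eps,n)$-separated} if none of its points lies in the dynamical ball of another.

Following \cite{BKL}, an \emph{energy} is a continuous function $\En:\Prob\to\RR$. Its partition function and \emph{nonlinear topological pressure} are
$$
 \zeta(\eps,n)=\sup_{\mathcal C}\sum_{x\in\mathcal C}e^{n\En(\Delta_x^n)},\qquad
 \Pi^\En_\top(T)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\zeta(\eps,n),
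$$
where $\mathcal C$ runs over the $(\eps,n)$-separated sets. With a lower limit in $n$ one gets $\underline\Pi^\En_\top(T)$. For all $T$ and $\En$, it is proved in \cite{BKL} that
\begin{equation}\label{eq-BKL}
 \sup_{\Proberg(T)}\big(h(T,\cdot)+\En\big)\le\underline\Pi^\En_\top(T)\le\Pi^\En_\top(T)\le\sup_{\Prob(T)}\big(h(T,\cdot)+\En\big).
\end{equation}
The pair $(T,\En)$ has an \emph{abundance of ergodic measures} when the two ends of \eqref{eq-BKL} agree.

\begin{definition}
The map $T$ satisfies the \emph{full variational principle} if, for every energy $\En$,
$$
 \underline\Pi^\En_\top(T)=\Pi^\En_\top(T)=\sup_{\mu\in\Prob(T)}\big(h(T,\mu)+\En(\mu)\big).
$$
\end{definition}

Proposition \ref{prop-criterion} gives an elementary necessary and sufficient condition for this property. The difficulty lies in verifying it when abundance is unknown or false.

\subsection{Main results}
Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge2$. The symbol $\DD$ stands either for $\Diff^1(M)$ or, in the \emph{conservative case}, for the space $\Diff^1_\vol(M)$ of volume-preserving diffeomorphisms. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\DD$. A chain recurrence class is \emph{isolated} if it is the maximal invariant subset of one of its neighborhoods. Examples are transitive attractors, and $M$ itself when the diffeomorphism is transitive or conservative.

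\begin{maintheorem}[Variational principle]\label{thm-vp}
A generic $f\in\Diff^1_\vol(M)$ satisfies the full variational principle.

For a generic $f\in\Diff^1(M)$, the restriction of $f$ to each isolated chain recurrence class satisfies the full variational principle.
\end{maintheorem}

For generic isolated transitive sets, Abdenur, Bonatti and Crovisier \cite{ABC} proved that periodic measures are dense among invariant measures. One might hope to add a control of entropy to this approximation, and then to apply \cite{BKL}. The next result rules this out.

\begin{maintheorem}\label{thm-open}
There are an energy $\En$ on $\TT^3$ and a nonempty open set of $f\in\Diff^1_\vol(\TT^3)$ such that $(f,\En)$ does not have an abundance of ergodic measures. For a generic $f$ in this set,
$$
 \Pi^\En_\top(f)>\sup_{\mu\in\Proberg(f)}\big(h(f,\mu)+\En(\mu)\big).
$$
\end{maintheorem}

Thus the variational principle restricted to ergodic measures, asked about in the preprint version of \cite{BKL}, fails even for locally generic conservative systems. For $C^2$ partially hyperbolic diffeomorphisms, a failure of abundance also follows from the work of Tahzibi and Yang \cite{TY}. Our example uses Ruelle's inequality instead, which makes it $C^1$-robust.

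The proof of Theorem \ref{thm-vp} goes through horseshoes, by which we mean the following.

\begin{definition}
A \emph{horseshoe} of $f$ is a hyperbolic set $H=\bigcup_{k=0}^{q-1}f^k(\pi(\cF^\ZZ))$, where $\cF$ is a nonempty finite alphabet and $\pi:\cF^\ZZ\to M$ is a continuous injection conjugating the shift to $f^q$. Its \emph{measure} is $\nu=\int\Delta^q_{\pi(\omega)}\,d\omega$, where $d\omega$ is the uniform Bernoulli measure. Thus $h(f,\nu)=\frac1q\log|\cF|$.
\end{definition}

Hyperbolic periodic orbits are the case $|\cF|=1$. By structural stability, a horseshoe persists under $C^1$-small perturbations, with the same entropy and a nearby measure.

\begin{maintheorem}[Closing lemma with entropy]\label{thm-closing}
Let $g\in\DD$ be of class $C^2$ and let $\mu\in\Proberg(g)$. Let $\cU$ be a neighborhood of $g$ in $\DD$, let $O$ be a neighborhood of $\supp\mu$, and let $\gamma>0$. Then some $f\in\cU$ has a horseshoe in $O$ whose measure $\nu$ satisfies
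$$
 \wass(\nu,\mu)<\gamma\quad\text{and}\quad h(f,\nu)>h(g,\mu)-\gamma.
$$
\end{maintheorem}

\begin{maintheorem}\label{thm-horseshoes}
A generic $f\in\DD$ has the following property. For every $\mu\in\Proberg(f)$ and $\gamma>0$, every neighborhood of $\supp\mu$ contains a horseshoe of $f$ whose measure $\nu$ satisfies $\wass(\nu,\mu)<\gamma$ and $h(f,\nu)>h(f,\mu)-\gamma$. In particular, $h_\top(f)$ is the supremum of the entropies of the horseshoes of $f$.
\end{maintheorem}

Without the entropy estimate, these two statements are forms of Ma\~n\'e's ergodic closing lemma \cite{Ma82}. Approximation by horseshoes is due to Katok \cite{Ka} for hyperbolic measures of $C^{1+\alpha}$ diffeomorphisms. In class $C^1$ it is known for hyperbolic measures with a dominated splitting \cite{Ge}, and for certain partially hyperbolic systems with one-dimensional center \cite{DGS,YZ}. Buzzi, Crovisier and Fisher \cite{BCF} obtained the last assertion of Theorem \ref{thm-horseshoes} for generic conservative diffeomorphisms with no dominated splitting. Here nothing is assumed about exponents or domination, although the stable manifold theorem of Pesin theory can fail for generic diffeomorphisms \cite{BCS}.

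\subsection{Examples}
Two simple cases mark the limits of Theorem \ref{thm-vp}.

\subsubsection{Genericity is needed}
For the identity map, $\Pi^\En_\top=\max_x\En(\delta_x)$. If $\En=-\wass(\cdot,\vol)$, with the volume normalized, this is negative, whereas the supremum over invariant measures is $0$.

\subsubsection{One must restrict to a class}
Suppose that $f$ has two attracting fixed points $p$ and $p'$, which is an open condition in $\Diff^1(M)$. No empirical measure is close to $\mu=\frac12(\delta_p+\delta_{p'})$, so the principle fails on $M$ for $\En=-\beta\wass(\cdot,\mu)$ with $\beta$ large.

\subsection{Questions}
Our method leaves the following points open.
\begin{itemize}
\item Does Theorem \ref{thm-vp} hold on chain recurrence classes that are not isolated? The horseshoes we build might then lie outside the class.
\item Does it hold for generic symplectic diffeomorphisms in dimension at least $4$?
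\item Does it hold for $C^r$-generic transitive diffeomorphisms, $r\ge2$?
\end{itemize}

\section{Counting orbit segments}

This section reduces the full variational principle to a counting problem, and solves that problem for convex combinations of horseshoe measures.

\subsection{A criterion}
Let $T:X\to X$ be continuous with $h_\top(T)<\infty$. For an open set $U\subset\Prob$, let $N(U,\eps,n)$ be the largest cardinality of an $(\eps,n)$-separated set of points $x$ with $\Delta^n_x\in U$. Put
$$
 \cs(\mu)=\inf_{U\ni\mu}\ \lim_{\eps\to0}\ \liminf_{n\to\infty}\frac1n\log N(U,\eps,n)\in[-\infty,\infty).
$$
This is an upper semicontinuous variant of a quantity of Pfister and Sullivan \cite{PS}. We call $\mu\in\Prob(T)$ \emph{realized} if $\cs(\mu)\ge h(T,\mu)$. The next statement is an instance of Laplace's method; compare \cite{Ku}.

\begin{proposition}\label{prop-criterion}
Every ergodic measure is realized, and the first inequality of \eqref{eq-BKL} holds with the supremum taken over all realized measures. Moreover, the following are equivalent:
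\begin{enumerate}
\item $T$ satisfies the full variational principle;
\item every invariant measure is realized;
\item $\cs$ is concave.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\zeta(\eps,n)\ge N(U,\eps,n)\exp(n\inf_U\En)$, we always have
\begin{equation}\label{eq-lower}
 \underline\Pi^\En_\top(T)\ge\cs(\mu)+\En(\mu).
\end{equation}
This gives the lower bound by realized measures and, with \eqref{eq-BKL}, the implication (2)$\Rightarrow$(1).

Fix $\mu\in\Prob(T)$ and let $\En_\beta=-\beta\wass(\cdot,\mu)$. If $U$ is the ball of radius $r$ around $\mu$ and $\beta r\ge h_\top(T)+2$, then $\zeta(\eps,n)\le N(U,\eps,n)+e^{-n}$ for large $n$. Hence $\mu$ is realized as soon as $\underline\Pi^{\En_\beta}_\top(T)\ge h(T,\mu)$ for all $\beta$. This proves (1)$\Rightarrow$(2) and, by \eqref{eq-BKL}, that ergodic measures are realized. Jensen's inequality, applied to the ergodic decomposition, then gives (3)$\Rightarrow$(2).

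Finally, extend $h(T,\cdot)$ by $-\infty$ outside $\Prob(T)$ and let $h^*$ be its upper semicontinuous envelope, which is concave. Applying \eqref{eq-lower} and \eqref{eq-BKL} to $\En_\beta$, for any $\mu\in\Prob$, and letting $\beta\to\infty$, we get $\cs\le h^*$. Under (2), upper semicontinuity forces $\cs=h^*$, whence (3).
\end{proof}

\subsection{Chains of horseshoes}
In each horseshoe we single out a letter $0\in\cF$, and call the periodic point $p=\pi(\dots000\dots)$ its \emph{base point}. For a finite word $w$ we put $x_w=\pi(\dots00.w00\dots)$, with $w$ starting at position $0$.

Gluing orbits in one direction only is enough for counting purposes. Yamamoto \cite{Ya} used this idea to obtain large deviations for non-transitive systems.

\begin{proposition}\label{prop-chain}
Let $\Lambda$ be a chain recurrence class of a $C^1$ diffeomorphism $f$. Let $H_1,\dots,H_s\subset\Lambda$ be horseshoes with measures $\nu_i$ and base points $p_i$. Assume that, for $i<s$, the unstable manifold of the orbit of $p_i$ has a transverse intersection with the stable manifold of the orbit of $p_{i+1}$. Then every convex combination $\nu=\sum t_i\nu_i$ is realized for $f|_\Lambda$.
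\end{proposition}

\begin{proof}
We may assume that all $t_i$ are positive, by upper semicontinuity of $\cs$. Let $(\cF_i,q_i,\pi_i)$ be the data of $H_i$. Take $\eps>0$ so small that, for each $i$, the sets $\pi_i(\{\omega:\omega_0=a\})$, $a\in\cF_i$, are more than $3\eps$ apart. Let $D_i$ be a sufficiently small local unstable disc of $p_i$. Neighborhoods of $D_i$ are taken in the $C^1$ topology, among discs of the same dimension. We use two standard consequences of the graph transform \cite[Chapter 6]{KH}.

First, $D_i$ has an open neighborhood $\cN_i$, all of whose discs meet $W^s(p_i)$, with this property. Given a neighborhood $\cN'_i$ of $D_i$, there is $L$ such that, for every word $w$, each disc of $\cN_i$ contains a subdisc that stays $\eps$-close to the orbit of $f^{-q_iL}(x_w)$ for $q_i(|w|+2L)$ steps and is then mapped onto a disc of $\cN'_i$. Indeed, both ends of this orbit segment of $H_i$ tend to $p_i$ as $L\to\infty$, uniformly in $w$, and the graph transforms along orbits of $H_i$ converge uniformly to the local unstable manifolds.

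Second, let $i<s$. By transversality, an iterate of the interior of $D_i$ contains a disc of dimension $\dim D_{i+1}$ that crosses the stable manifold of the orbit of $p_{i+1}$ transversally. By the inclination lemma, a further iterate contains a disc of $\cN_{i+1}$. The same then holds, with the same number of iterates, for all discs in some neighborhood $\cN_i'$ of $D_i$. Put also $\cN'_s=\cN_s$.

Start from $D_1$ and apply these two facts alternately. For any words $w_1,\dots,w_s$ we obtain a point $z\in D_1$ whose orbit $\eps$-follows that of $x_{w_i}$ during $q_i|w_i|$ steps, for $i=1,\dots,s$ in turn, and then converges to the orbit of $p_s$. The transition times do not depend on the words; let $L_0$ be their sum. The point $z$ is heteroclinic between two orbits of $\Lambda$, so $z\in\Lambda$.

Now take $|w_i|=\lfloor t_i(n-L_0)/q_i\rfloor$. Distinct tuples of words give $(\eps,n)$-separated points. By the ergodic theorem, for large $n$ at least half of the words $w_i$ code an orbit segment whose empirical measure is $\eps$-close to $\nu_i$. If all the words are of this kind and $n$ is large, $\Delta^n_z$ lies in the ball $U$ of radius $3\eps$ around $\nu$. Therefore
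$$
 \liminf_{n\to\infty}\frac1n\log N(U,\eps,n)\ge\sum_i\frac{t_i}{q_i}\log|\cF_i|=h(f,\nu),
$$
and $\eps$ is arbitrarily small.
\end{proof}

\section{A closing lemma with entropy}

We turn to Theorem \ref{thm-closing}. We will find exponentially many first return segments to a small cube which have the same length $n$ and exponentially close endpoints. We then close \emph{one} of them, and make it hyperbolic by modifying the derivative during its first $\alpha n$ steps, with $\alpha$ small. Being first returns, the other segments avoid the perturbation after these steps, and all their concatenations can be shadowed.

\subsection{Preliminaries}
We need two classical perturbation lemmas, with explicit control of the size of the supports.

\begin{lemma}\label{lem-elementary}
Let $g\in\DD$ be $C^2$ and let $\cU$ be a neighborhood of $g$. There is $\theta\in(0,1)$ with the following property. Consider finitely many disjoint balls $B(y_k,r_k)$ with $r_k\le\theta$, points $y'_k$ with $d(y_k,y'_k)\le\theta r_k$, and linear maps $L_k:T_{y_k}M\to T_{y'_k}M$ that are $\theta$-close to parallel transport, and volume-preserving in the conservative case.

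Then there is a smooth diffeomorphism $\tau$, supported in these balls, such that $\tau(y_k)=y'_k$, $D\tau(y_k)=L_k$ and $g\circ\tau\in\cU$. The second derivatives of $g\circ\tau$ are at most $\mathrm{const}/\min r_k$.
\end{lemma}

\begin{proof}
Use a finite atlas in whose charts the volume is Lebesgue measure. The prescribed jet at $y_k$ is that of the time-one map of an affine vector field $Y$, with $|Y|=O(\theta r_k)$ and $\|DY\|=O(\theta)$ on the ball. Multiply $Y$ by a fixed bump function rescaled to size $r_k$. In the conservative case $Y$ is divergence-free, and we cut off instead a polynomial primitive, of size $O(\theta r_k^2)$, of the closed form $\iota_Y\vol$. The time-one map of the new field is $O(\theta)$-close to the identity in $C^1$ and has second derivatives $O(1/r_k)$. As the supports are disjoint, these bounds do not add up.
\end{proof}

In a given chart, $C(p,\delta)$ denotes the closed cube with center $p$ and half-side $\delta$. The next lemma is the core of Pugh's closing lemma. We include a proof of the exact form we use.

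\begin{lemma}[Pugh \cite{Pu,PR}]\label{lem-Pugh}
Let $g\in\DD$, $p_0\in M$ and $\eta,\theta\in(0,1)$. There are $N\ge1$, numbers $c_0,\dots,c_{N-1}>0$, and a chart on a neighborhood $V$ of $p_0$ in which the volume has constant density, with this property. If $C'=C(p,(1+\eta)\delta)\subset V$ and $a,b\in C(p,\delta)$, there are points $a=a_0,a_1,\dots,a_N=b$ in $C'$ such that, for $k<N$,
$$
 B(g^ka_k,c_k\delta)\subset g^k(C'),\qquad d(g^ka_k,g^ka_{k+1})\le\theta c_k\delta.
$$
\end{lemma}

\begin{proof}
Put $T_k=Dg^k(p_0)$ and $\eps=\theta\eta/16$.

\begin{claim*}
There are linear coordinates on $T_{p_0}M$, with sup norm $|\cdot|$, and linear maps $P_0,\dots,P_{N-1}$ whose sum is the identity, such that:
\begin{itemize}
\item each partial sum $\sum_{k<j}P_k$ is $\eps$-close to a diagonal matrix with entries in $[0,1]$;
\item $\|T_kP_kv\|\le\eps w_k|v|$ for all $v$, where $w_k=\min_{|u|=1}\|T_ku\|$.
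\end{itemize}
\end{claim*}

Consider the norms $\xi\mapsto\|\xi\circ T_k^{-1}\|$ on the dual space. After normalization, a subsequence converges to a nonzero seminorm. Choose a complement of its kernel, and repeat inside the kernel. This yields a subsequence of times $k$, blocks of coordinates $\xi^1,\dots,\xi^s$, numbers $b_k^i>0$ with $b^i_k/b^{i+1}_k\to0$, and a constant $\kappa$, such that $\xi^i T_k^{-1}$ has norm at most $\kappa b_k^i$ and has a right inverse $S^i_k$ of norm at most $\kappa/b^i_k$. Multiplying $\xi^i$ and all the $b^i_k$ by a common positive factor preserves these properties.

Fix an integer $\ell\ge2\kappa^2/\eps$ and a small $\eps'\in(0,1)$. We can rescale the blocks and choose disjoint sets $I_1,\dots,I_s$ of $\ell$ times each so that
$$
 b^j_k\le\eps' b_k^i\qquad\text{for }k\in I_i\text{ and }j\ne i.
$$
Indeed, at step $i$ we first shrink block $i$ until it is negligible on $I_1,\dots,I_{i-1}$, and then take $I_i$ far enough along the subsequence.

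Let $P'_k=\ell^{-1}T_k^{-1}S_k^i\xi^i$ for $k\in I_i$, and $P_k'=0$ for the other $k<N$, where $N$ exceeds all the chosen times. For $k\in I_i$, the map $\ell P_k'$ is $\kappa^2\eps'$-close to the coordinate projection on block $i$. Also $w_k\ge1/(\kappa b_k^i)$, so $\|T_kP'_kv\|\le\kappa^2\ell^{-1}w_k|v|$. The sum $P$ of the $P_k'$ is $s\kappa^2\eps'$-close to the identity. For small $\eps'$, the maps $P_k=P_k'P^{-1}$ satisfy the claim.

Take a chart of constant density inducing these coordinates at $p_0$. Choose $V$ so small that $d(g^ku,g^ku')$ and $\|T_k(u-u')\|$ agree up to a factor $2$ for $u,u'\in V$ and $k<N$. Set $a_{k+1}=a_k+P_k(b-a)$ and $c_k=\eta w_k/4$. Then $a_k\in C(p,(1+\eta/2)\delta)$, so $g^ka_k$ is at distance at least $c_k\delta$ from $g^k(\partial C')$. Finally, $d(g^ka_k,g^ka_{k+1})\le4\eps w_k\delta=\theta c_k\delta$.
\end{proof}

\subsection{The case of zero entropy}
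Let $g,\mu,\cU,O,\gamma$ be as in Theorem \ref{thm-closing} and put $h=h(g,\mu)$. Suppose $h=0$. The ergodic closing lemma (\cite{Ma82}, and \cite{Ar} in the conservative case) gives an arbitrarily small perturbation with a periodic orbit in $O$ whose measure is arbitrarily close to $\mu$. Franks' lemma makes this orbit hyperbolic, unless it is an elliptic orbit of a conservative surface diffeomorphism. In that case we first make the return map a rational rotation near the periodic point, and pass to a nearby periodic orbit, at which the derivative of the return map is the identity. Franks' lemma then applies.

From now on we assume $h>0$.

\subsection{Many first returns}
Shrinking $\cU$, choose $\lambda\ge2$ bounding $\|Df^{\pm1}\|$ for all $f\in\cU$. Let $\theta$ be given by Lemma \ref{lem-elementary}. Put $D=d+d^2$ and fix $\eta,\alpha\in(0,1/2)$ with
\begin{equation}\label{eq-constants}
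 (1+\eta)^{2(d+1)}<5/4,\qquad 20D\alpha\log\lambda<\gamma/2.
\end{equation}

Let $E^+(x)$ be the sum of the Oseledets spaces with positive exponents and $E^-(x)$ the sum of all the others. Their dimensions $d^+$ and $d^-$ are nonzero, by Ruelle's inequality for $g$ and $g^{-1}$. Let $\pr(x)$ be the projection onto $E^+(x)$ along $E^-(x)$. Choose a set $K_0$ with $\mu(K_0)>1/2$ on which $\|\pr\|$ is bounded, and $t>0$ so small that
$$
 G(x)=e^{td^-}\pr(x)+e^{-td^+}(1-\pr(x))
$$
is $\theta$-close to the identity for $x\in K_0$. Note that $\det G(x)=1$.

\begin{lemma}\label{lem-K}
There are $\eps_0>0$ and a compact set $K\subset\supp\mu$ of positive measure, without periodic points, on which $\pr$ is continuous and the following hold uniformly as $n\to\infty$:
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item $\Delta_x^n\to\mu$ and $\Delta^n_x(K_0)\to\mu(K_0)$;
\item for $0\le i\le j\le n$, the norms of $\pr(g^ix)$, $Dg^{j-i}|_{E^-(g^ix)}$ and $Dg^{i-j}|_{E^+(g^jx)}$ are at most $e^{o(n)}$;
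\item $\mu(B(x,\eps_0,n))\le e^{-n(h-\gamma/4)}$ for large $n$;
\item $d(g^nx,x)\ge e^{-o(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Periodic points have measure zero since $h>0$. By the theorems of Egorov and Lusin, it suffices to obtain (K1), (K2), (K4) almost everywhere and (K3) on a set of positive measure. Item (K1) is Birkhoff's theorem, and (K3) is the Brin--Katok formula \cite{BK}.

For each $\eps>0$, Oseledets' theorem in its tempered form \cite[Supplement]{KH} provides a finite measurable function $\ell$ with $\ell(g^{\pm1}x)\le e^\eps\ell(x)$ and $\|\pr(x)\|\le\ell(x)$, such that $Dg^k|_{E^-(x)}$ and $Dg^{-k}|_{E^+(x)}$ have norm at most $\ell(x)e^{k\eps}$ for $k\ge0$. The norms in (K2) are thus at most $\ell(x)e^{2n\eps}$.

For (K4) we use the metric version of the Ornstein--Weiss theorem \cite{DW,Va}. If $R_k(x,\eps)$ is the first return time of $x$ to $B(x,\eps,k)$, it states that $\lim_{\eps\to0}\liminf_k\frac1k\log R_k(x,\eps)=h$ almost everywhere. Since $h>0$ and $B(x,\eps,k)\supset B(x,\eps\lambda^{-k})$, the distance $d(g^nx,x)$ is eventually larger than a negative power of $n$.
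\end{proof}

Apply Lemma \ref{lem-Pugh} at a point $p_0$ of the support of $\mu|_K$. We select a cube as in the usual proofs of the ergodic closing lemma (see \cite{Cr}). By Besicovitch's differentiation theorem, there is a density point $p\in K\cap V$ of $K$, for $\mu$ and for cubes, such that $\mu(C(p,\delta))\ge\delta^{d+1}$ for all small $\delta$. Write
$$
 C=C(p,\delta),\qquad C'=C(p,(1+\eta)\delta),\qquad C''=C(p,(1+\eta)^2\delta).
$$
There are arbitrarily small $\delta$ with $\mu(C'')\le\frac54\mu(C)$. Otherwise, by \eqref{eq-constants}, $\mu(C(p,\delta))$ would decay faster than $\delta^{d+1}$. We let $\delta$ tend to $0$ through such values, so that eventually $\mu(C\cap K)\ge\frac34\mu(C'')$.

Let $Y_n$ be the set of $x\in C\cap K$ such that $g^nx\in C\cap K$ and
\begin{equation}\label{eq-first}
 g^kx\notin C''\qquad\text{for }0<k<n.
\end{equation}
The first return map to $C''$ preserves $\mu|_{C''}$, so $\sum_n\mu(Y_n)\ge\frac12\mu(C'')$. Hence there is $n=n(\delta)$ with $\mu(Y_n)\ge\delta^{d+1}/(4n^2)$. As $p$ is not periodic, $n\to\infty$ when $\delta\to0$. Applying (K4) to a point of $Y_n$ gives
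\begin{equation}\label{eq-delta}
 \delta\ge e^{-o(n)},\qquad\text{and so}\qquad\mu(Y_n)\ge e^{-o(n)}.
\end{equation}
All the assertions below hold for $\delta$ small enough. Put
$$
 m=\lfloor\alpha n\rfloor>N,\qquad Q=\lambda^m.
$$
Every factor $e^{o(n)}$ is eventually smaller than $Q$.

\begin{lemma}\label{lem-family}
There is an $(\eps_0,n)$-separated set $\cF\subset Y_n$ with $|\cF|>e^{n(h-\gamma)}$ such that, for $x,x'\in\cF$ and $k\in\{m,n\}$, the points $g^kx$ and $g^kx'$ are $Q^{-10}$-close, and so are the projections $\pr(g^kx)$ and $\pr(g^kx')$ after parallel transport.
\end{lemma}

\begin{proof}
By (K3) and \eqref{eq-delta}, a maximal $(\eps_0,n)$-separated subset of $Y_n$ has at least $e^{n(h-\gamma/4)-o(n)}$ points. The pairs $(g^kx,\pr(g^kx))$ lie in the bundle $\operatorname{End}(TM)$, which has dimension $D$, and their norms are at most $e^{o(n)}$. The separated set therefore splits into at most $e^{o(n)}Q^{20D}$ parts with the required closeness. By \eqref{eq-constants}, $Q^{20D}\le e^{n\gamma/2}$, so the largest part is large enough.
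\end{proof}

\subsection{The perturbation}
Fix $b\in\cF$ and put $a=g^nb$. Both points are in $C\cap K$. Let $a_0,\dots,a_N$ be given by Lemma \ref{lem-Pugh}, and use the chart to identify their tangent spaces with $\RR^d$. The matrix $\pr(b)\pr(a)+(1-\pr(b))(1-\pr(a))$ tends to the identity as $\delta\to0$. Let $L$ be its positive multiple with determinant $1$. It maps $E^\pm(a)$ onto $E^\pm(b)$.

Choose $c>0$, independent of $\delta$, such that $c\delta$ is less than both $d(C,M\setminus C')$ and $d(C',M\setminus C'')$. We apply Lemma \ref{lem-elementary} to the following data.
\begin{itemize}
\item For $0\le k<N$, take $y_k=g^ka_k$, $y'_k=g^ka_{k+1}$ and $r_k=c_k\delta$. Take $L_0=L$, and $L_k=Dg^k(a_{k+1})Dg^k(a_k)^{-1}$ for $k\ge1$.
\item For $N\le k<m$, take $y_k=y'_k=g^kb$ and $r_k=c\delta/Q$. Take $L_k=G(g^kb)$ if $g^kb\in K_0$, and the identity otherwise.
\end{itemize}
Since $N$ is fixed and $\delta$ is small, all the $L_k$ are admissible.

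Let us check that the balls are disjoint. For every $k<m$, the $k$-th ball is contained in $g^k(C')$. The first $N$ of these sets are disjoint because $p$ is not periodic. If $k\ge N$ and $j<k$, then $g^{-j}$ maps the $k$-th ball into $B(g^{k-j}b,c\delta)$, which misses $C'$ by \eqref{eq-first}. So the $k$-th ball misses the $j$-th one.

We obtain $f=g\circ\tau\in\cU$. It has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $f^ka=y_k$ for $k<m$, and $f^ma=g^mb$.
\item $Df^m(a)=Dg^m(b)\,G(b)^u\,L$ for an integer $u\ge m/2$.
\item $f=g$ near $g^kx$, for all $x\in\cF$ and $m\le k<n$.
\item The second derivatives of $f$ are at most $e^{o(n)}Q$.
\end{enumerate}
Indeed, (P1) holds by construction. For (P2), the first $N$ derivatives telescope to $Dg^N(b)L$; the maps $G$ commute with the derivative cocycle; and the number $u$ of times $k\in[N,m)$ with $g^kb\in K_0$ is at least $m/2$ by (K1). Property (P3) holds because \eqref{eq-first} gives $g^kx\notin g^j(C'')$ whenever $j<m\le k<n$. Finally, (P4) follows from Lemma \ref{lem-elementary} and \eqref{eq-delta}.

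\subsection{The horseshoe}
To a letter $x\in\cF$ we attach the block of $n$ points
$$
 y_0,\dots,y_{m-1},\ g^mx,\dots,g^{n-1}x.
$$
Given $\omega\in\cF^\ZZ$, let $(z_k)_{k\in\ZZ}$ be the concatenation of the corresponding blocks. By (P1) and (P3), it is a pseudo-orbit of $f$ with two jumps per block, one from $g^mb$ to $g^mx$ and one from $g^nx$ to $g^nb=y_0$. Both have size at most $Q^{-10}$.

We split $T_{z_k}M=E^+_k\oplus E_k^-$ using $Df^j(a)E^\pm(a)$ at the points $y_j$, and $E^\pm(g^jx)$ at the points $g^jx$. The associated projections $\pr_k$ have norm at most $e^{o(n)}$. Define $A_k:T_{z_k}M\to T_{z_{k+1}}M$ by $A_k=Df(z_k)$, except at the two jumps. At a jump, let $\pr$ and $\pr'$ be the Oseledets projections at its two ends and let $I$ be the parallel transport between them. Put
$$
 A_k=J\circ Df(z_k),\qquad J=\pr' I\pr+(1-\pr')I(1-\pr).
$$
By Lemma \ref{lem-family}, $\|J-I\|\le e^{o(n)}Q^{-10}$. In all cases $A_k$ is invertible and maps $E_k^\pm$ onto $E^\pm_{k+1}$.

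\begin{lemma}\label{lem-Green}
For every bounded sequence $u_k\in T_{z_{k+1}}M$, the equation $v_{k+1}-A_kv_k=u_k$ has a unique bounded solution $v=\Gamma u$, and $\|\Gamma u\|_\infty\le Q^3\|u\|_\infty$.
\end{lemma}

\begin{proof}
Let $A_{j,i}:T_{z_i}M\to T_{z_j}M$ be the cocycle generated by the $A_k$. Over a whole block, (P2) and (K2) bound its norm on $E^-$ by $e^{-tm/2+o(n)}\le1/2$. Over part of a block, this norm is at most $e^{o(n)}Q$: use $\lambda$ for the first $m$ steps and (K2) for the others. The same bounds hold backwards on $E^+$. An interval of times consists of whole blocks and at most two partial ones. Hence, for $i\le j$,
$$
 \max\big(\|A_{j,i}(1-\pr_i)\|,\ \|A_{i,j}\pr_j\|\big)\le e^{o(n)}Q^2\,2^{-(j-i)/n}.
$$
It follows that the homogeneous equation has no nonzero bounded solution, and that
$$
 v_k=\sum_{i\le k}A_{k,i}(1-\pr_i)u_{i-1}-\sum_{i>k}A_{k,i}\pr_iu_{i-1}
$$
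is a solution of norm at most $e^{o(n)}Q^2\|u\|_\infty$.
\end{proof}

On the closed ball of radius $r=Q^{-6}$ in $T_{z_k}M$, write
$$
 \exp_{z_{k+1}}^{-1}\circ f\circ\exp_{z_k}=A_k+R_k.
$$
Then $\|R_k(0)\|\le Q^{-10}$. By (P4) and the bound on $J-I$, we also have $\|DR_k\|\le Q^{-9}+Q^2r\le2Q^{-4}$. So the map $v\mapsto\Gamma\big((R_k(v_k))_k\big)$ is $(2/Q)$-Lipschitz on the set of sequences with $\|v\|_\infty\le r$, and it sends $0$ to a sequence of norm at most $r/Q$. It has a unique fixed point $v$ in this set. In other words, there is a unique point $\pi(\omega)$ with
\begin{equation}\label{eq-shadow}
 d(f^k\pi(\omega),z_k)\le r\qquad\text{for all }k\in\ZZ.
\end{equation}

By uniqueness, $\pi$ intertwines the shift and $f^n$. Condition \eqref{eq-shadow} is closed, so $\pi$ has a closed graph and is continuous. Two distinct points of $\cF$ are $\eps_0$-apart at some time in $[0,n)$, and this time is not in $[0,m]$, where they are $Q^{-9}$-close. As $2r<\eps_0$, the map $\pi$ is injective.

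The set $H=\bigcup_{k=0}^{n-1}f^k(\pi(\cF^\ZZ))$ is compact, invariant and transitive, with dense periodic points. Such a set is hyperbolic as soon as no nonzero tangent vector over it has a bounded two-sided orbit under $Df$ \cite{Se,Ma77}. Read in the exponential charts, a bounded orbit $(w_k)$ satisfies $w_{k+1}-A_kw_k=DR_k(v_k)w_k$. Lemma \ref{lem-Green} gives $\|w\|_\infty\le(2/Q)\|w\|_\infty$, so $w=0$. Thus $H$ is a horseshoe, and its measure $\nu$ has entropy $\frac1n\log|\cF|>h-\gamma$.

It remains to locate $H$ and $\nu$. For $x\in\cF$, the distance $d(y_k,g^kx)$ is $O(\delta)$ when $k<N$, and at most $Q^{-9}$ when $N\le k<m$. With \eqref{eq-shadow}, this shows that
$$
 \max_{0\le k<n}d\big(f^k\pi(\omega),g^k\omega_0\big)\longrightarrow0
$$
as $\delta\to0$, uniformly in $\omega$. Since $\omega_0\in K\subset\supp\mu$, we get $H\subset O$, and $\wass(\nu,\mu)<\gamma$ by (K1). This completes the proof of Theorem \ref{thm-closing}.

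\section{Variational principle}

Theorem \ref{thm-closing} concerns $C^2$ diffeomorphisms, which form a meager subset of $\DD$. They are dense, however (by Avila's theorem \cite{Av} in the conservative case), and we will see that no pressure is lost when a generic diffeomorphism is approximated by them. For the topological entropy of continuous maps, this generic lower semicontinuity was observed by Vetokhin \cite{Ve}.

\subsection{Horseshoes of generic diffeomorphisms}
For an open set $O\subset M$, let $S_O(f)$ be the set of pairs $(\nu,a)$, where $\nu$ is the measure of a horseshoe of $f$ contained in $O$ and $0\le a\le h(f,\nu)$.

\begin{proposition}\label{prop-hull}
For a generic $f\in\DD$, every $\mu\in\Prob(f)$ and every open set $O\supset\supp\mu$, the pair $(\mu,h(f,\mu))$ belongs to the closed convex hull of $S_O(f)$.
\end{proposition}

\begin{proof}
Fix $\varphi\in C(M,\RR)$, an open set $O$ and a compact set $Z\subset O$. For $g\in\DD$, let $P(g)$ be the classical pressure of $\varphi$ on $\Lambda(g)=\bigcap_{k\in\ZZ}g^k(Z)$, and let
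$$
 P_{\mathrm{hs}}(g)=\sup\{a+\nu(\varphi):(\nu,a)\in S_O(g)\}.
$$
Empty sets give the value $-\infty$. We first show that $P(f)\le P_{\mathrm{hs}}(f)$ for generic $f$.

Let $\mathcal A$ be a finite open cover of $M$. Give a word $(A_0,\dots,A_{n-1})\in\mathcal A^n$ the weight $\exp\sum_k\sup_{A_k}\varphi$. Let $Z_n(g)$ be the least total weight of a family of words whose cylinders $\bigcap_kg^{-k}A_k$ cover $\Lambda(g)$. Since $\Lambda(g)$ is compact and varies upper semicontinuously, a family that works for $g$ works for all nearby diffeomorphisms. The sequence $Z_n(g)$ is submultiplicative, so
$$
 P_{\mathcal A}(g)=\lim_n\tfrac1n\log Z_n(g)=\inf_n\tfrac1n\log Z_n(g)
$$
is an upper semicontinuous function of $g$. Take covers $\mathcal A_j$ with diameters tending to $0$, and let $\eps_j$ be the largest oscillation of $\varphi$ on an element of $\mathcal A_j$. The definition of pressure by covers \cite[Chapter 9]{Wa} gives $P=\sup_j(P_{\mathcal A_j}-\eps_j)$. On the other hand, $P_{\mathrm{hs}}$ is lower semicontinuous because horseshoes persist.

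A semicontinuous function on a Baire space is continuous at generic points. Let $f$ be a continuity point of $P_{\mathrm{hs}}$ and of all the $P_{\mathcal A_j}$, and let $c<P(f)$. Then $P(g)>c$ for all $g$ near $f$. Choose such a $g$ of class $C^2$, arbitrarily close to $f$. By the classical variational principle, it has an ergodic measure $\mu'$ supported in $Z$ with $h(g,\mu')+\mu'(\varphi)>c$. Theorem \ref{thm-closing} provides $g'$, arbitrarily close to $g$, with $P_{\mathrm{hs}}(g')>c$. By continuity, $P_{\mathrm{hs}}(f)\ge c$. This proves $P(f)\le P_{\mathrm{hs}}(f)$.

Let $\varphi$ run over a countable dense set, and let $Z$ and $O$ run over finite unions of closed, respectively open, balls from a countable basis. Both pressures are $1$-Lipschitz in $\varphi$. Hence a generic $f$ satisfies
\begin{equation}\label{eq-pressure}
 h(f,\mu)+\mu(\varphi)\le\sup\{a+\nu(\varphi):(\nu,a)\in S_O(f)\}
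\end{equation}
for all $\varphi\in C(M,\RR)$, all $\mu\in\Prob(f)$ and all open sets $O\supset\supp\mu$.

If the proposition failed for such an $f$, the Hahn--Banach theorem would give $\varphi$ and $t\in\RR$ with
$$
 t\,h(f,\mu)+\mu(\varphi)>\sup\{ta+\nu(\varphi):(\nu,a)\in S_O(f)\}.
$$
If $t\le0$, taking $a=0$ shows that $\mu(\varphi)>\sup\nu(\varphi)$. As entropies are bounded, the inequality then also holds for small $t>0$. So we may assume $t>0$, and dividing by $t$ contradicts \eqref{eq-pressure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-horseshoes}]
By Proposition \ref{prop-hull}, $(\mu,h(f,\mu))$ is the barycenter of a probability measure on the compact set $\overline{S_O(f)}\subset\Prob(f)\times\RR$. Since $\mu$ is ergodic, the first coordinate equals $\mu$ almost surely. Hence $\overline{S_O(f)}$ contains a point $(\mu,a)$ with $a\ge h(f,\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-vp}}
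We use the following known consequence of the connecting lemmas of Hayashi \cite{Ha} and of Bonatti and Crovisier \cite{BC}; see also \cite{Cr}. These lemmas create the required intersection by an arbitrarily small perturbation. The condition on dimensions allows one to make it transverse, hence persistent, and Baire's theorem concludes.

\begin{fact}\label{fact-connecting}
Let $f\in\DD$ be generic. Let $p,p'$ be hyperbolic periodic points in the same chain recurrence class, with $\dim W^u(p)\ge\dim W^u(p')$. Then the unstable manifold of the orbit of $p$ has a transverse intersection with the stable manifold of the orbit of $p'$.
\end{fact}

Let $f$ satisfy the conclusions of Proposition \ref{prop-hull} and Fact \ref{fact-connecting}, and let $\Lambda$ be an isolated chain recurrence class. In the conservative case $\Lambda=M$, by Poincar\'e recurrence and connectedness. Choose an open set $O$ whose maximal invariant subset is $\Lambda$. Every horseshoe in $O$ is contained in $\Lambda$.

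Given finitely many such horseshoes, number them so that their unstable dimensions do not increase. By Fact \ref{fact-connecting}, Proposition \ref{prop-chain} applies. Hence, with $\cs$ computed for $f|_\Lambda$, the set $\{(\nu,a):a\le\cs(\nu)\}$ contains the convex hull of $S_O(f)$. This set is closed, because $\cs$ is upper semicontinuous. By Proposition \ref{prop-hull}, it contains $(\mu,h(f,\mu))$ for every invariant measure $\mu$ on $\Lambda$. So every such measure is realized, and Proposition \ref{prop-criterion} gives Theorem \ref{thm-vp}.

\section{An open set without abundance}

To prove Theorem \ref{thm-open}, we choose an energy for which Ruelle's inequality constrains the ergodic measures but not their mixtures.

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^2$ act on $\TT^2$. Dolgopyat, Hu and Pesin \cite{DHP} constructed $C^\infty$ volume-preserving diffeomorphisms $g$ of $\TT^2\times[0,1]$ that are arbitrarily $C^1$-close to $A\times\mathrm{id}$, have the same infinite jet as $A\times\mathrm{id}$ along the boundary, and are ergodic with nonzero Lyapunov exponents.

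The rotation $R$ by a right angle satisfies $RA^{-1}R^{-1}=A$. Put $\Phi(x,t)=(Rx,t+1)$. On the torus $\TT^2\times(\RR/2\ZZ)$, let $f_0$ be $g$ over $[0,1]$ and $\Phi g^{-1}\Phi^{-1}$ over $[1,2]$. This is a smooth conservative diffeomorphism close to $A\times\mathrm{id}$. It is therefore partially hyperbolic, with one-dimensional bundles $E^s,E^c,E^u$. The normalized volumes $m_1,m_2$ of the two halves are ergodic and hyperbolic, with opposite center exponents $\pm\chi$, where $\chi>0$.

For $f$ near $f_0$, put $\varphi^u_f=\log\|Df|_{E^u}\|$ and $\varphi^c_f=\log\|Df|_{E^c}\|$. These continuous functions depend continuously on $f$. Define an energy, independent of $f$, by
$$
 \En(\mu)=-\mu(\varphi^u_{f_0})-\max\big(\mu(\varphi^c_{f_0}),0\big).
$$
For $\mu\in\Proberg(f)$, Ruelle's inequality reads $h(f,\mu)\le\mu(\varphi_f^u)+\max(\mu(\varphi^c_f),0)$. Hence, for $f$ close enough to $f_0$,
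$$
 \sup_{\mu\in\Proberg(f)}\big(h(f,\mu)+\En(\mu)\big)\le\chi/8.
$$

On the other hand, $m_0=\frac12(m_1+m_2)$ has $m_0(\varphi^c_{f_0})=0$. Pesin's entropy formula gives $h(f_0,m_0)=m_0(\varphi^u_{f_0})+\chi/2$, so $h(f_0,m_0)+\En(m_0)=\chi/2$. By Katok's theorem (\cite{Ka}; see \cite{ACW} for this form), an ergodic hyperbolic measure of a $C^2$ diffeomorphism is approximated, in the weak star topology and in entropy, by measures carried by hyperbolic sets. Apply this to $m_1$ and $m_2$. The two hyperbolic sets persist, so every $f$ that is $C^1$-close to $f_0$ satisfies
$$
 \sup_{\mu\in\Prob(f)}\big(h(f,\mu)+\En(\mu)\big)\ge\chi/4.
$$
Abundance thus fails on a neighborhood of $f_0$. For generic $f$, Theorem \ref{thm-vp} identifies the last supremum with $\Pi^\En_\top(f)$, which proves Theorem \ref{thm-open}.

\end{document}
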